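\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Fix}{{\rm Fix}\,}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\RE}{{\rm Re}\,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill{\bf QED}\vspace{5mm}}

\begin{document}
\title{Asymptotic stability of heteroclinic cycles\\
with abelian isotropy in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Necessary and sufficient conditions for asymptotic stability of robust
heteroclinic cycles in equivariant systems are known for several special types
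of cycles. We give a single condition which applies, in any dimension and for
any finite group, to all cycles whose equilibria have abelian isotropy
subgroups. In particular, it applies to all cycles with simple eigenvalues,
real or complex. From the eigenvalues and the characters of the isotropy
subgroups we compute a number $\rho$, by minimising over finitely many trees.
The cycle is asymptotically stable if $\rho>1$ and generically unstable if
$\rho<1$. Branching of the trees accounts for nonlinear terms of the global
maps, which affect stability already in $\R^5$. We also show that no such
criterion exists for general isotropy: in $\R^4$, a cycle with a double
eigenvalue forced by symmetry can be robustly stable or robustly unstable with
the same eigenvalues and the same isotropy subgroups.
\end{abstract}

\section{Introduction}\label{sec_intro}

A differential equation with symmetry,
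\begin{equation}\label{eq_ode}
\dot{\bf x}=f({\bf x}),\qquad f(\gamma{\bf x})=\gamma f({\bf x})
\hbox{ for all }\gamma\in\Gamma,
\end{equation}
can have a cycle of saddle equilibria and connecting trajectories which
survives all small symmetric perturbations, because each connection joins
a saddle to a sink inside a fixed-point subspace \cite{Kru97,cl2000}.
Throughout the paper $\Gamma\subset{\rm O}(n)$ is finite and $f$ is of class
$C^\infty$. The basic question about such a {\em robust heteroclinic cycle} is
whether it attracts its neighbourhood, and whether this can be read from the
eigenvalues at the equilibria.

Krupa and Melbourne \cite{km95} found a general sufficient condition. They
proved that it is generically necessary under a hypothesis on isotypic
components, which defines cycles of type A. Without this hypothesis the
condition need not be sharp, as the examples of Field and Swift \cite{fs91} and
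Hofbauer \cite{hof94} show. The theory then advanced one class at a time,
mostly by means of transition matrices: simple cycles in $\R^4$ \cite{km04},
cycles of type Z \cite{op12}, simple homoclinic cycles in $\R^5$ \cite{op13},
quasi-simple cycles \cite{gc19}, and cycles whose connections lie in subspaces
of different dimensions \cite{cr24}. Podvigina and Chossat \cite{pc17}, and
then Chossat, Lohse and Podvigina \cite{clp18}, studied {\em pseudo-simple}
cycles in $\R^4$. There a dihedral isotropy subgroup forces a double
eigenvalue, and the behaviour of nearby trajectories is quite different.

In this paper we solve the problem of generic asymptotic stability for all
cycles in which symmetry does not force a multiple eigenvalue, that is, for
cycles whose equilibria have abelian isotropy subgroups. Nothing is assumed
about the dimension of the space, the dimensions of the fixed-point subspaces,
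the multiplicities in the isotypic decompositions, or the reality of the
eigenvalues.

In Section \ref{sec_def} we attach to the cycle a finite family of trees. They
record how a small coordinate near one equilibrium is produced by products of
small coordinates near the preceding ones. The trees define a number $\rho$.
Our main result is that the cycle is asymptotically stable if $\rho>1$
(Theorem \ref{th_st}, Section \ref{sec_st}) and generically unstable if
$\rho<1$ (Theorem \ref{th_un}, Section \ref{sec_un}). Hence {\em the cycle is
asymptotically stable for all nearby equivariant vector fields if and only if
$\rho>1$} (Theorem \ref{th_iff}). The inequality $\rho>1$ is equivalent to
solvability of an explicit finite system of linear inequalities.

Two difficulties have to be overcome. First, the maps along the connections
cannot be replaced by their linear parts, as is done in the transition matrix
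method. In Section \ref{sec_ex} we exhibit a simple homoclinic cycle in $\R^5$
which is stable according to its transition matrix, but is generically
unstable. Second, when eigenvalues are complex the leading terms of the return
map oscillate and can cancel, which throws a departing trajectory back towards
the cycle. We use partial cancellations to steer a trajectory away from all
the strong ones.

Section \ref{sec_d4} shows that the hypothesis on isotropy cannot be dropped.
For a group $\D_4\times\Z_2\subset{\rm O}(4)$ we construct two cycles with the
same isotropy subgroups and the same linearisations, one robustly stable and
the other robustly unstable (Theorem \ref{th_d4}). Thus no condition on
eigenvalues and isotropy is generically necessary and sufficient for all robust
cycles. The last Section lists some questions which remain open.

\section{Heteroclinic cycles and their trees}\label{sec_def}

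\subsection{Basic definitions}

Let $\xi_k$, $k\in\Z$, be hyperbolic equilibria of (\ref{eq_ode}) and let
$\kappa_k$ be a trajectory from $\xi_k$ to $\xi_{k+1}$. Suppose that
$\xi_1,\dots,\xi_m$ lie in different group orbits and that
$\xi_{k+m}=\gamma\xi_k$, $\kappa_{k+m}=\gamma\kappa_k$ for some
$\gamma\in\Gamma$. The {\em heteroclinic cycle} $X$ is the union of the group
orbits of all $\xi_k$ and $\kappa_k$. It is {\em homoclinic} if $m=1$. We write
$\Delta_k$ for the isotropy subgroup of $\xi_k$ and
$\Sigma_k\subset\Delta_k\cap\Delta_{k+1}$ for that of the points of $\kappa_k$.
The cycle is {\em robust} if $\xi_{k+1}$ is a sink in $P_k=\Fix(\Sigma_k)$ for
every $k$. The flow of (\ref{eq_ode}) is denoted by $\Phi_t$.

\begin{definition}
The cycle $X$ is {\em stable} if for any $\delta>0$ all trajectories starting
sufficiently close to $X$ stay within distance $\delta$ of $X$ for $t\ge0$, and
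{\em unstable} otherwise. It is {\em asymptotically stable} if it is stable and
attracts a neighbourhood of itself.
\end{definition}

In Sections \ref{sec_def}--\ref{sec_un}, $X$ is a robust cycle such that for
all $k$
\begin{itemize}
\item[(H1)] the unstable manifold $W^u(\xi_k)$ is one-dimensional;
\item[(H2)] the group $\Delta_k$ is abelian.
\end{itemize}

\begin{remark}
Condition (H1) is no restriction. A stable cycle contains the unstable
manifolds of its equilibria, so $X$ is unstable if (H1) fails. Condition (H2)
holds whenever the eigenvalues of $df(\xi_k)$ are simple, since $\Delta_k$
commutes with $df(\xi_k)$. Conversely, under (H2) the eigenvalues are
generically simple.
\end{remark}

By (H2) there are complex affine coordinates $x_0,\dots,x_{n-1}$ centred at
$\xi_k$ in which $df(\xi_k)$ is in Jordan form and $\Delta_k$ acts diagonally,
multiplying $x_i$ by a character $\chi_{k,i}$. The eigenvalues are written as
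$$
\lambda_{k,0}=e_k>0,\qquad
\lambda_{k,i}=-c_{k,i}+\ri\omega_{k,i},\quad c_{k,i}>0\quad(1\le i\le n-1).
$$
We choose the coordinates so that the complex conjugate of $x_i$ is again
a coordinate, $x_{\bar i}$. The index $i$ is called real if $\bar i=i$ and
complex otherwise. All choices made at $\xi_k$ are transported to $\xi_{k+m}$
by $\gamma$.

A symmetry which maps $\kappa_k$ to itself acts on it as a time shift of finite
order, hence trivially. Therefore $\Sigma_k$ is the kernel of
$\chi_{k,0}:\Delta_k\to\{\pm1\}$. By robustness, $\chi_{k,0}$ is not trivial on
$\Sigma_{k-1}$. We fix $\sigma_k\in\Delta_k$ with $\chi_{k,0}(\sigma_k)=-1$. The
two branches of $W^u(\xi_k)$ are $\kappa_k$ and $\sigma_k\kappa_k$, and both
lie in $X$.

Let a finite abelian group $G$ act diagonally in coordinates of this kind.
A monomial $x^\alpha$ is called {\em primitive} if it is not divisible by
a non-constant $G$-invariant monomial.

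\begin{lemma}\label{lem_cov}
Primitive monomials have degree less than $|G|$. Let $\chi$ be a character of
$G$ and $g$ a smooth complex function such that $g(\sigma x)=\chi(\sigma)g(x)$
for $\sigma\in G$. Then near the origin $g=\sum g_\alpha(x)x^\alpha$, where the
sum is over primitive monomials with character $\chi$, the $g_\alpha$ are
smooth, and $g_\alpha(0)$ is the Taylor coefficient of $x^\alpha$ in $g$.
\end{lemma}

\proof
Two of the $d+1$ partial products of $d\ge|G|$ characters coincide, which gives
the first claim. By Po\'enaru's theorem \cite{poe76}, generators of the module
of polynomial equivariant maps between two representations of $G$ also generate
the module of smooth equivariant germs over the smooth invariants. This gives
the expansion. The last claim holds because a primitive monomial is not
divisible by another monomial with the same character.
\qed

\subsection{Trees and the number $\rho$}

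A vector $\alpha=(\alpha_1,\dots,\alpha_{n-1})$ of non-negative integers is
{\em admissible} for $(k+1,i)$ if
$$
\prod_{l=1}^{n-1}\chi_{k,l}^{\alpha_l}=\chi_{k+1,i}\quad\hbox{on }\Sigma_k
$$
and the monomial $x_1^{\alpha_1}\cdots x_{n-1}^{\alpha_{n-1}}$ in the
coordinates at $\xi_k$ is primitive for $\Sigma_k$. If $\chi_{k+1,i}$ is
trivial on $\Sigma_k$, which means that the direction is radial or contracting
in the terminology of \cite{km95}, the only admissible vector is $0$. Otherwise
$0$ is not admissible.

\begin{definition}\label{def_tree}
A {\em tree of type} $(k,i)$ is a finite rooted tree with labelled vertices,
whose root has the label $(k,i)$, and which obeys the following rule. The
children of a vertex $(k',i')$ have labels $(k'-1,l)$, $1\le l\le n-1$, and the
numbers $\alpha_l$ of children with each label form a vector admissible for
$(k',i')$. The {\em weight} of a tree $\cT$ with respect to a positive sequence
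$\tau=(\tau_k)$ is
$$
|\cT|_\tau=\sum c_{k',i'}\,\tau_{k'},
$$
the sum being over all vertices except the root. A tree is {\em reduced} if no
vertex $(k',i')$ has a descendant $(k'',i')$ with $k''\equiv k'\pmod m$.
\end{definition}

There are finitely many reduced trees of each type. One should think of
$\tau_k$ as the time which a trajectory spends near $\xi_k$. A tree of type
$(k,i)$ then contributes a term of size $\exp(-|\cT|_\tau)$ to the coordinate
$x_i$ on arrival at $\xi_k$.

\begin{lemma}\label{lem_ex}
Trees of type $(k,0)$ exist for every $k$.
\end{lemma}

\proof
Consider those $l\ge1$ for which a tree of type $(k,l)$ exists, and let
$\Theta_k\subset\Sigma_k$ be the common kernel of their characters
$\chi_{k,l}$. A character of $\Sigma_k$ is a product of these characters if and
only if it is trivial on $\Theta_k$. Hence a tree of type $(k+1,i)$ exists if
and only if $\chi_{k+1,i}$ is trivial on $\Theta_k$. It follows that each
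$\chi_{k+1,i}$ which is trivial on $\Theta_k$ is trivial on $\Theta_{k+1}$ (for
$i=0$ use $\Theta_{k+1}\subset\Sigma_{k+1}$). Thus
$\Fix(\Theta_k)\subset\Fix(\Theta_{k+1})$. The dimensions of these subspaces are
periodic in $k$, so the subspaces coincide. The unstable eigenvector at
$\xi_{k+1}$ lies in $\Fix(\Theta_{k+1})$, hence in $\Fix(\Theta_k)$, and so
$\chi_{k+1,0}$ is trivial on $\Theta_k$.
\qed

Suppose that a tree is not reduced. We can replace the subtree at $(k',i')$ by
the subtree at its descendant $(k'',i')$, with all levels raised by $k'-k''$.
This decreases the number of vertices. It also strictly decreases the weight,
provided $\tau_{k+m}\le\tau_k$ for all $k$. For such $\tau$, therefore,
$$
b_{k,i}=\min\{|\cT|_\tau:\ \cT\hbox{ is of type }(k,i)\}
$$
is attained, and only on reduced trees. We put $b_{k,i}=\infty$ if there are no
trees of this type. With the convention $0\cdot\infty=0$,
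\begin{equation}\label{bell}
b_{k+1,i}=\min_{\alpha}\sum_l\alpha_l(b_{k,l}+c_{k,l}\tau_k),
\end{equation}
where $\alpha$ runs over the vectors admissible for $(k+1,i)$.

\begin{definition}\label{def_rho}
Choose reduced trees $\cT_k$ of type $(k,0)$, $1\le k\le m$. Let $M$ be the
$m\times m$ matrix whose entry $M_{kj}$ is the sum of $c_{k',i'}/e_k$ over the
non-root vertices $(k',i')$ of $\cT_k$ with $k'\equiv j\pmod m$. The number
$\rho=\rho(X)$ is the smallest spectral radius of the finitely many matrices so
obtained.
\end{definition}

For a homoclinic cycle, $\rho$ is the least sum of contraction rates over
a tree, divided by the expanding eigenvalue.

For $0<s\le1$ we define $M(s)$ and $\rho(s)$ in the same way, with
$c_{k',i'}s^{k'-k}$ in place of $c_{k',i'}$. These matrices are irreducible,
since the root of $\cT_k$ has a child. The next Lemma uses a standard argument
for families of non-negative matrices whose rows are chosen independently
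(cf.\ \cite{bn09}).

\begin{lemma}\label{lem_pf}
For $0<s\le1$ there is a positive $m$-periodic sequence $v_k$ such that for
$\tau_k=s^kv_k$ we have $b_{k,0}=\rho(s)e_k\tau_k$ for all $k$.
\end{lemma}

\proof
Let $v$ be the Perron eigenvector of a matrix $M(s)$ with spectral radius
$\rho(s)$. Its trees satisfy $|\cT_k|_\tau=\rho(s)e_k\tau_k$. If some $\cT_k$
could be replaced by a lighter reduced tree, we would get a matrix $M'$ of the
family with $M'v\le\rho(s)v$ and $M'v\ne\rho(s)v$. Multiplying by the left
Perron eigenvector of $M'$ shows that its spectral radius is less than
$\rho(s)$, a contradiction.
\qed

\section{Stability of cycles with $\rho>1$}\label{sec_st}

\begin{theorem}\label{th_st}
A robust cycle satisfying (H1), (H2) and $\rho>1$ is asymptotically stable.
\end{theorem}

No genericity or non-resonance condition is needed here. We first put the
inequality $\rho>1$ in a dual form.

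\subsection{A system of linear inequalities}

A {\em length} on a finite abelian group is a function $B\ge0$ on its
characters such that $B(1)=0$ and $B(\chi\chi')\le B(\chi)+B(\chi')$. By
restriction of characters, lengths on $\Sigma_{k-1}$ and $\Sigma_k$ give
lengths on $\Delta_k$.

\begin{proposition}\label{prop_lp}
We have $\rho>1$ if and only if there are numbers $\tau_k>0$ and lengths $B_k$
on $\Sigma_k$, both $m$-periodic in $k$, such that
\begin{equation}\label{lp}
B_k(\chi_{k,i})-B_{k-1}(\chi_{k,i})+\tau_k\RE\lambda_{k,i}<0
\quad\hbox{for all }k\hbox{ and }0\le i\le n-1.
\end{equation}
\end{proposition}

\proof
Assume (\ref{lp}). Induction on the height gives
$B_{k-1}(\chi_{k,i})\le|\cT|_\tau$ for any tree of type $(k,i)$. Since
$B_k(\chi_{k,0})=0$, we obtain $e_k\tau_k<|\cT|_\tau$ for trees of type
$(k,0)$. Hence $M\tau>\tau$ for all matrices in Definition \ref{def_rho}, and
$\rho>1$.

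Conversely, let $\rho>1$. Take $\tau$ from Lemma \ref{lem_pf} with $s=1$, and
fix $1/\rho<\theta<1$ and $K>\max e_k\tau_k$. Set
$$
B_k(\chi)=\min\Bigl(K,\ \theta\min_\alpha\sum_{l\ge1}
\alpha_l(b_{k,l}+c_{k,l}\tau_k)\Bigr),
$$
where $\alpha$ runs over all vectors with $\prod\chi_{k,l}^{\alpha_l}=\chi$ on
$\Sigma_k$. This is a length. Removing an invariant factor does not increase
the sum, so $B_{k-1}(\chi_{k,i})=\min(K,\theta b_{k,i})$ by (\ref{bell}). For
$i=0$ this exceeds $e_k\tau_k$. For $i\ge1$ we have
$B_k(\chi_{k,i})\le\min(K,\theta b_{k,i}+\theta c_{k,i}\tau_k)
<B_{k-1}(\chi_{k,i})+c_{k,i}\tau_k$.
\qed

\subsection{Proof of Theorem \ref{th_st}}

Take a solution of (\ref{lp}) and $\eta>0$ such that $2\eta<\min c_{k,i}$ and
\begin{equation}\label{lp2}
(1+2\eta)B_k(\chi_{k,i})-B_{k-1}(\chi_{k,i})+\tau_k(\RE\lambda_{k,i}+2\eta)<0.
\end{equation}
Scale the coordinates so that the off-diagonal entries of the Jordan forms do
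not exceed $\eta$. Such entries link only coordinates with the same character.
For a length $\beta$ on $\Delta_k$ and a small $r>0$ consider the box
$$
Q_k(\beta)=\{|x_i|\le r\exp(-\beta(\chi_{k,i})),\ 0\le i\le n-1\}.
$$

Apply Lemma \ref{lem_cov} to the nonlinear part of the equation for $x_i$. If
$\chi_{k,i}$ is trivial, this part is $O(r^2)$. Otherwise it is a sum of terms
$g_\alpha x^\alpha$, where $|x^\alpha|\le r^{|\alpha|}\exp(-\beta(\chi_{k,i}))$
in $Q_k(\beta)$, and $g_\alpha=O(r)$ when $|\alpha|=1$. Hence we can fix $r$,
independently of $\beta$, so that
\begin{equation}\label{nl}
|\dot x_i-\lambda_{k,i}x_i|\le2\eta r\exp(-\beta(\chi_{k,i}))
\quad\hbox{in }Q_k(\beta).
\end{equation}
We also take $r$ so small that the usual description of a hyperbolic
equilibrium applies in $Q_k(0)$. A trajectory which stays there forever tends
to $\xi_k$, and one which has stayed there for a long time is close to the
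local unstable manifold. This manifold meets $|x_0|=r$ in two points,
$q_k\in\kappa_k$ and $\sigma_kq_k$.

Let $L$ be large and let a trajectory start in $Q_k(LB_{k-1})$. The functions
$$
\beta_t=(L-t/\tau_k)B_{k-1}+(t/\tau_k)(1+2\eta)B_k,\qquad0\le t\le L\tau_k,
$$
are lengths on $\Delta_k$. If the trajectory is on the $i$-th face of
$Q_k(\beta_t)$ at time $t$, then (\ref{lp2}) and (\ref{nl}) give
$$
{\rd\over\rd t}\bigl(\log|x_i|+\beta_t(\chi_{k,i})\bigr)<0.
$$
So it stays in $Q_k(\beta_t)$, and at time $L\tau_k$ it is in
$Q_k((1+2\eta)LB_k)$. By (\ref{nl}) it can leave the latter box only through
$|x_0|=r$. Thus it either tends to $\xi_k$, or exits at a point which, after
applying $\sigma_k$ if necessary, tends to $q_k$ as $L\to\infty$.

Fix $t_k^*$ such that $\Phi_{t_k^*}(q_k)$ is interior to $Q_{k+1}(0)$. Apply
Lemma \ref{lem_cov}, for the group $\Sigma_k$ and with the origin at $q_k$, to
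the components of $\Phi_{t_k^*}$. The coordinates which occur in primitive
monomials vanish at $q_k$. Therefore, at time $t_k^*$ after the exit, the
coordinates at $\xi_{k+1}$ satisfy
$$
|x_i|\le\min\bigl(r,\ C\exp(-(1+2\eta)LB_k(\chi_{k+1,i}))\bigr).
$$
For large $L$ this point lies in $Q_{k+1}((1+\eta)LB_k)$, and the argument can
be repeated with $(1+\eta)L$ in place of $L$.

A point of the trajectory which has spent a long time in a box is close to
$X$. Any other point is reached in bounded time from such a point or from the
initial point. Since $X$ is compact and invariant, for any $\delta>0$ there is
$L$ such that all trajectories starting in $Q_k(LB_{k-1})$ within distance
$1/L$ of $X$ stay within distance $\delta$ of $X$. They tend to $X$, because
$L$ grows geometrically along them. Finally, $Q_k(LB_{k-1})$ is a neighbourhood
of $\xi_k$, and each trajectory in $X$ tends to a symmetric copy of some
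$\xi_k$. By compactness, all trajectories starting close enough to $X$ reach
a symmetric copy of one of these boxes while staying within distance
$\min(\delta,1/L)$ of $X$.
\qed

\section{Instability of cycles with $\rho<1$}\label{sec_un}

\subsection{The generic condition and the Theorems}

Suppose that the eigenvalues of $df(\xi_k)$ are simple and that their real
parts, counted once for each conjugate pair, are linearly independent over
$\Q$. Then there are no resonances $\lambda_{k,i}=\sum\alpha_l\lambda_{k,l}$,
$|\alpha|\ge2$. By Sternberg's theorem \cite{st58} the flow near $\xi_k$ is
linearised by a $C^\infty$ map tangent to the identity. Averaging over
$\Delta_k$ makes this map equivariant. From now on $x_i$ are the linearising
coordinates, scaled so that the unit polydisc is a small neighbourhood of
$\xi_k$ and $\kappa_k$ leaves it with $x_0=1$.

We write $y=(x_1,\dots,x_{n-1})$ on the section $x_0=1$. Fix $t_k^*$ such that
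$\Phi_{t_k^*}(1,0)$ lies on the local stable manifold of $\xi_{k+1}$, inside the
unit polydisc. The {\em global map} is $\psi_k(y)=\Phi_{t_k^*}(1,y)$, written
in the coordinates at $\xi_{k+1}$. By Lemma \ref{lem_cov} its components are
\begin{equation}\label{glob}
\psi_{k,i}(y)=\sum_\alpha\bigl(C_{k,i,\alpha}+O(|y|)\bigr)y^\alpha,
\end{equation}
where $\alpha$ runs over the vectors admissible for $(k+1,i)$. Complex
conjugation permutes the eigenvalues, and it maps $C_{k,i,\alpha}$ to
$C_{k,\bar i,\bar\alpha}$, where $\bar\alpha_l=\alpha_{\bar l}$. By the
{\em parameters} of the cycle we mean the following real numbers, for
$1\le k\le m$: the eigenvalues and coefficients whose indices are fixed by
conjugation, and the real and imaginary parts of one member of each remaining
conjugate pair. Our generic condition is
\begin{itemize}
\item[(G)] the eigenvalues of each $df(\xi_k)$ are simple, and the parameters
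are algebraically independent over $\Q$.
\end{itemize}
It excludes a meagre set of measure zero in the finite-dimensional space of
parameters.

\begin{lemma}\label{lem_gen}
Condition (G) can be achieved by an arbitrarily $C^\infty$-small equivariant
perturbation of $f$.
\end{lemma}

\proof
First add to $df(\xi_k)$ small diagonal matrices, by perturbations supported
near the group orbits of the equilibria, so as to make the eigenvalues generic.
The cycle persists. Now fix the linearising charts and add to $\psi_k$ a small
polynomial map made of admissible monomials. The new map has the form
$\Phi_{t_k^*+a(y)}(1,y+g(y))$ with a small $\Sigma_k$-invariant $a$ and a small
$\Sigma_k$-equivariant $g$. Take a thin flow box, with coordinates $(t,y)$ and
$f=\partial_t$, around an arc of $\kappa_k$ which lies outside the charts.
Replace $f$ there by its image under
$(t,y)\mapsto(t,y)+\zeta(t)\mu(y)(a(y),g(y))$, where $\zeta$ steps from $0$ to
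$1$ and $\mu$ is an invariant cut-off function. Extend this change by symmetry.
It realises the new global map near $y=0$, so the coefficients can be varied
freely.
\qed

\begin{theorem}\label{th_un}
A robust cycle satisfying (H1), (H2), (G) and $\rho<1$ is unstable.
\end{theorem}

Theorems \ref{th_st} and \ref{th_un} combine as follows.

\begin{theorem}\label{th_iff}
Let $X$ be a robust cycle whose equilibria have abelian isotropy subgroups. The
cycle is asymptotically stable for all equivariant vector fields in some
neighbourhood of $f$ if and only if (H1) holds and $\rho>1$.
\end{theorem}

\proof
We have seen that (H1) is necessary. Under small perturbations the groups and
characters do not change, and $\rho$ varies continuously. If $\rho>1$, Theorem
\ref{th_st} applies. If $\rho\le1$, multiply all $e_k$ by $1+\varepsilon$, which
divides $\rho$ by $1+\varepsilon$. Then apply Lemma \ref{lem_gen} and Theorem
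\ref{th_un}.
\qed

To prove Theorem \ref{th_un} we extract the leading terms of the global maps,
find orbits of the truncated system along which these terms do not cancel, and
show that true trajectories follow these orbits.

\subsection{The truncated system}

The function $\rho(s)$ is continuous, $0<\rho(1)<1$ and $\rho(s)\ge\rho(1)/s$.
Fix $s<1$ with $\rho(s)=1$ and take $\tau$ from Lemma \ref{lem_pf}. Then
$$
b_{k,0}=e_k\tau_k,\qquad\tau_{k+m}=s^m\tau_k,\qquad b_{k+m,i}=s^mb_{k,i}.
$$
When $b_{k+1,i}<\infty$, we call $\alpha$ {\em optimal} for $(k+1,i)$ if it
attains the minimum in (\ref{bell}). Note that $\alpha_l\alpha_{\bar l}=0$ for
complex $l$, by primitivity.

\begin{lemma}\label{lem_opt}
The vector $\hat\alpha=(\alpha+\bar\alpha)/2$ is the same for all $\alpha$ which
are optimal for $(k+1,i)$.
\end{lemma}

\proof
The ratios $r_k=\tau_{k-1}/\tau_k$ are $m$-periodic. Each $e_k=b_{k,0}/\tau_k$ is
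an integer polynomial in the rates $c$ and in $r_1,\dots,r_m$. By (G) and
a count of transcendence degrees, the rates $c$ (one for each conjugate pair)
and $r_1,\dots,r_m$ are algebraically independent. The weight of a tree of type
$(k+1,i)$, divided by $\tau_k$, is a polynomial in these numbers. It equals
$\sum\alpha_lc_{k,l}$ plus terms divisible by $r_k$, where $\alpha$ describes
the children of the root. So the weight determines $\hat\alpha$.
\qed

The set of {\em relevant} labels is the smallest set which contains all $(k,0)$
and, together with $(k+1,i)$, contains all $(k,l)$ with $\hat\alpha_l>0$. Let
$R_k$ be the set of relevant indices at level $k$. For $i\in R_{k+1}$ put
$$
p_{k,i}(y)=\sum_{\alpha\ {\rm optimal}}C_{k,i,\alpha}y^\alpha.
$$
A {\em state} at level $k$ is a vector $(x_i)_{i\in R_k}$ with non-zero entries
such that $x_{\bar i}=\overline{x_i}$. The {\em local map} at $\xi_k$ is
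\begin{equation}\label{loc}
T=-e_k^{-1}\log|x_0|,\qquad
y_l=\chi_{k,l}(\sigma)\,\re^{\lambda_{k,l}T}x_l,
\end{equation}
where $\sigma=1$ if $x_0>0$ and $\sigma=\sigma_k$ if $x_0<0$. Up to symmetry,
trajectories near $X$ are described by applying (\ref{loc}) and $\psi_k$ in
turn. The {\em truncated system} is obtained by using $p_k=(p_{k,i})$ instead
of $\psi_k$. We consider it for all states, whatever the sign of $T$.

Write $x_i=\exp(-a_i+\ri\varphi_i)$ and $\theta_l=y_l/|y_l|$. By Lemma
\ref{lem_opt}, all monomials of $p_{k,i}$ have the same modulus. So a step of
the truncated system is
\begin{equation}\label{model}
\begin{array}{l}
\theta_l=\chi_{k,l}(\sigma)\exp\ri(\varphi_l+\omega_{k,l}a_0/e_k),\\[1mm]
a_i'=(A_ka)_i-\log|p_{k,i}(\theta)|,\qquad
\varphi_i'=\arg p_{k,i}(\theta),
\end{array}
\end{equation}
where $(A_ka)_i=\sum_l\hat\alpha_l(a_l+c_{k,l}a_0/e_k)$. For real $l$ we have
$\theta_l=\pm1$, and these signs affect only the sign of each $p_{k,i}$. The
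$\theta_l$ with complex $l$ will be called {\em phases}.

The matrices $A_k$ are non-negative and $m$-periodic, and the vectors
$b_k=(b_{k,i})_{i\in R_k}$ satisfy $A_kb_k=b_{k+1}$. The $i$-th row of $A_k$
vanishes if $b_{k+1,i}=0$. Hence $A_k(1,\dots,1)\le Cs^{-k}b_{k+1}$, and
therefore
\begin{equation}\label{contr}
\|A_j\cdots A_k\|\le C's^{j-k}\quad\hbox{for }j\ge k.
\end{equation}

\subsection{A Lemma on cancellations}

\begin{lemma}\label{lem_steer}
After a suitable shift in the numbering of levels, there are $\mu>0$ and $C$
with the following property. For every $L>0$ the truncated system has an orbit
$(a_k,\varphi_k)$, $k\ge0$, such that
$$
|p_{k,i}(\theta_k)|\ge\mu\quad\hbox{and}\quad|a_k-Lb_k|\le C
\qquad\hbox{for all }k\ge0,\ i\in R_{k+1}.
$$
\end{lemma}

\proof
By (\ref{model}) and (\ref{contr}), the second inequality follows from the
first one and a bound on $|a_0-Lb_0|$. If all relevant indices are real, each
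$p_{k,i}$ is a single monomial with a non-zero coefficient, and any orbit
starting with $a=Lb_0$ will do.

Assume now that some relevant index is complex. We shall use the stretching of
a curve which passes near a zero of a real coordinate, a mechanism familiar
from Shilnikov's saddle-focus \cite{sh65}. The stretched curve is long enough
to let us prescribe all phases until the next such passage.

\medskip\noindent
{\it Step 1: the direction of stretching.}
The index $0$ is real. Hence there is a relevant label $(q,i_*)$ with real
$i_*$ whose vector $\hat\alpha$ has $\hat\alpha_{l_*}>0$ for a complex $l_*$.
Let $\nu_q$ be the unit vector with index $i_*$, and put
$\nu_{k+1}=A_k\nu_k$ and $g_k=\nu_{k,0}/e_k$. Since $(q,i_*)$ is relevant,
$g_k>0$ for some $k\ge q$. Shift the numbering so that the first such $k$ is
$0$. Let $N$ be the multiple of $m$ for which $j=N+q-1$ satisfies $0\le j<m$.
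Then $j<N$, and $(j+1,i_*)$ is a periodic copy of $(q,i_*)$.

We have $e_{k+1}g_{k+1}=\sum_l\hat\alpha_l(\nu_{k,l}+c_{k,l}g_k)$ with
$\hat\alpha\ne0$. Thus $g_0,g_1,\dots$ are polynomials in the numbers $c$ and
$1/e$, with non-negative rational coefficients and strictly increasing degrees.
By (G), the numbers
\begin{equation}\label{freq}
\omega_{k,l}\,g_k,\qquad0\le k<N,\quad
l\in R_k\hbox{ complex, one from each conjugate pair},
\end{equation}
are linearly independent over $\Q$.

We call {\em modified} the system (\ref{model}) on the steps $0\le k<N$ in which
the coordinate $x_{i_*}$ at level $j+1$ is reset to $1$. Denote by $F$ the
resulting map from level $0$ to level $N$, in the variables $(a,\varphi)$.
Since $g_k=0$ for $q\le k<0$, the modulus of this coordinate has no influence on
$a_{k,0}$ and $\theta_k$ for $j<k<N$. More precisely, if its value in the
truncated system is $\re^{-t'}>0$, then the two systems have the same
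$\theta_0,\dots,\theta_{N-1}$, and the state of the truncated system at level
$N$ is
\begin{equation}\label{out}
F(a,\varphi)+t'(\nu_0,0).
\end{equation}

\medskip\noindent
{\it Step 2: target phases.}
We assign the target value $1$ to all phases at the steps $0\le k<N$, except
for $\theta_{l_*}=\re^{\ri\vartheta}$ and its conjugate at the step $j$. With
these values
$$
p_{j,i_*}=\pm2\,\RE(S\re^{\ri d\vartheta}),\qquad d=2\hat\alpha_{l_*}\ge1,
$$
where $S$ is the sum of $C_{j,i_*,\alpha}$ over optimal $\alpha$ with
$\alpha_{l_*}=d$. By (G), $S\ne0$. As the target for $\vartheta$ we take a zero
$\vartheta_*$ of this function. It is a simple zero, and
$\re^{\ri\vartheta_*}$ is algebraic over the field generated by the
coefficients of $p_{j,i_*}$. At the targets, any other $p_{k,i}$, $0\le k<N$,
is a non-trivial linear form in its own parameters, whose coefficients are
algebraic over the field generated by the remaining parameters. By (G) it is
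not zero. So on a fixed neighbourhood of the targets all $\log p_{k,i}$ with
$(k,i)\ne(j,i_*)$ are bounded together with their derivatives.

Consider a curve of states at level $0$, with parameter $t$, and put
$P(t)=p_{j,i_*}(\theta_j(t))$. By (\ref{model}), $|P'(t)|$ is a continuous
function of the tangent vector to the curve and of the phases at the steps
$0,\dots,j$, and depends on nothing else. For the tangent vector $(\nu_0,0)$ and
the target phases, $P'=\pm\Omega$, where $\Omega$ is a polynomial in the
frequencies $\omega$. Its coefficients are algebraic over the field generated
by the other parameters. Since $j<m$, the frequency $\omega_{j,l_*}$ occurs at
the step $j$ only. If the frequencies of all other conjugate pairs are replaced
by zero, the polynomial becomes
$\pm\partial_\vartheta p_{j,i_*}\,g_j\,\omega_{j,l_*}$. So it is not
identically zero, and $\Omega\ne0$ by (G).

\medskip\noindent
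{\it Step 3: reaching the targets.}
Take a line of states $(a+t\nu_0,\varphi)$. Run the modified system on it, but
at each step substitute the target phases into $p_k$. In this forced orbit
$\varphi_k$ does not depend on $t$, and $a_{k,0}/e_k=g_kt+{\rm const}$ for $k<N$.
The first line of (\ref{model}) would give the phases
$\exp\ri(\omega_{k,l}g_kt+{\rm const})$. The linear flow on a torus with the
frequencies (\ref{freq}) is minimal, by Kronecker's theorem. Hence for any
$\varepsilon>0$ there is $\ell=\ell(\varepsilon)>2$, independent of
$(a,\varphi)$, such that for some $t_0\in[1,\ell-1]$ all these phases are
$\varepsilon$-close to their targets.

Call an {\em arc} a $C^1$ curve of states $z(t)=(a(t),\varphi(t))$,
$0\le t\le\ell$, such that
$$
|z'(t)-(\nu_0,0)|\le\varepsilon/\ell.
$$
An arc is $\varepsilon$-close to the line through $z(0)$. Take $t_0$ for this
line and compare, step by step, the modified orbit of $z(t)$ with the forced
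orbit at $t_0$. For small $\varepsilon+|t-t_0|$ we find that the phases of the
modified orbit are within $C_1(\varepsilon+|t-t_0|)$ of the targets. Here $C_1$
does not depend on $\varepsilon$, $\ell$ or the arc.

Therefore we can fix first a small $h>0$ and then a much smaller $\varepsilon$,
so that for every arc the following holds on the interval $|t-t_0|\le h$. The
phases lie in the neighbourhood of Step 2, and
$$
|P'(t)|\ge|\Omega|/2,\qquad|P(t_0)|\le|\Omega|h/4.
$$
In particular, $P$ is monotone and takes all values between $0$ and
$|\Omega|h/4$. The derivatives of $F(z(t))$ and $A_ja_j(t)$ are bounded by
a constant $C_2$ independent of the arc.

\medskip\noindent
{\it Step 4: arcs produce arcs.}
Where $P>0$, the number $t'$ in (\ref{out}) is
$t'=(A_ja_j(t))_{i_*}-\log P(t)$. Restrict $t$ to the interval on which
$$
\mu_1\exp(-\ell-2hC_2)\le P(t)\le\mu_1,
$$
with a small fixed $\mu_1$. There
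$|\rd t'/\rd t|\ge|\Omega|/(2\mu_1)-C_2\ge C_2\ell/\varepsilon$, and $t'$ covers an
interval of length at least $\ell$. So the curve (\ref{out}), parametrised by
$t'$, contains an arc.

We have shown that every arc has a compact piece which is mapped onto an arc by
$N$ steps of the truncated system, with all $|p_{k,i}(\theta_k)|$ bounded below
by a fixed $\mu>0$. As $N$ is a multiple of $m$, this can be repeated. Starting
from the arc $(Lb_0+t\nu_0,0)$ we obtain nested compact intervals of values of
$t$. A common point of these intervals gives the required orbit.
\qed

\subsection{Proof of Theorem \ref{th_un}}

Let $x_k$ be the orbit of Lemma \ref{lem_steer} for a large $L$, and put
$L_k=Ls^k$. Consider the trajectory of (\ref{eq_ode}) through the point
$\tilde x_1$ near $\xi_1$ with $\tilde x_{1,i}=x_{1,i}$ for $i\in R_1$ and
$\tilde x_{1,i}=\psi_{0,i}(0)$ for the other $i$. If $i\in R_1$ and
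$b_{1,i}=0$, then $p_{0,i}$ is the constant $\psi_{0,i}(0)$. If $b_{1,i}>0$, then
$\psi_{0,i}(0)=0$. Hence $\tilde x_1\to\psi_0(0)\in X$ as $L\to\infty$. Let
$\tilde y_k$ and $\tilde x_{k+1}=\psi_k(\tilde y_k)$ be the successive images of
$\tilde x_1$ under the local and global maps.

Choose $\eta>0$ such that $c_{k,l}\tau_k\ge\eta s^k$, and such that every
non-optimal sum in (\ref{bell}) exceeds a finite minimum by at least
$\eta s^k$. For $b_{k,i}<\infty$ let $d_{k,i}$ be the largest height of a tree
of type $(k,i)$ and weight $b_{k,i}$. These heights are bounded, as the trees
are reduced. If $\alpha$ is optimal for $(k+1,i)$ and $\alpha_l>0$, then
$d_{k,l}<d_{k+1,i}$.

We claim that there are $K$ and $L_*$, independent of $L$, such that as long as
$L_k\ge L_*$:
\begin{itemize}
\item[(i)] $|\log(\tilde x_{k,i}/x_{k,i})|\le\exp(-\eta L_k)$ for $i\in R_k$;
\item[(ii)] $|\tilde x_{k,i}|\le\exp(-Lb_{k,i}+K^{1+d_{k,i}})$ if
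$b_{k,i}<\infty$, and $\tilde x_{k,i}=0$ if $b_{k,i}=\infty$.
\end{itemize}
This holds for $k=1$ if $K$ is large. Assume it for $k$. By (i) and Lemma
\ref{lem_steer}, the time in (\ref{loc}) is $L\tau_k+O(1)$. So
$$
|\tilde y_{k,l}|\le\exp\bigl(-L(b_{k,l}+c_{k,l}\tau_k)+K^{1+d_{k,l}}+O(1)\bigr),
$$
and for large $L_*$ the global map is defined at $\tilde y_k$. If
$b_{k+1,i}=\infty$, each admissible monomial contains a vanishing coordinate,
so $\tilde x_{k+1,i}=0$. Otherwise (\ref{glob}) gives
\begin{equation}\label{rem}
|\tilde x_{k+1,i}-p_{k,i}(\tilde y_k)|\le C_K\exp(-Lb_{k+1,i}-\eta L_k),
\end{equation}
where $p_{k,i}$ denotes the sum of the optimal terms also for
$i\notin R_{k+1}$. Since $|\alpha|<|\Gamma|$,
$$
|p_{k,i}(\tilde y_k)|\le
\exp\bigl(-Lb_{k+1,i}+|\Gamma|K^{d_{k+1,i}}+O(1)\bigr),
$$
with $O(1)$ independent of $K$. Taking first $K$ and then $L_*$ large, we obtain
(ii) for $k+1$.

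Because $|p_{k,i}(\theta_k)|\ge\mu$, the map (\ref{model}) is uniformly
Lipschitz in the variables $(a,\varphi)$ in a neighbourhood of fixed size of
our orbit. Also $|x_{k+1,i}|\ge\exp(-Lb_{k+1,i}-C)$. By (i) and (\ref{rem}),
$$
|\log(\tilde x_{k+1,i}/x_{k+1,i})|\le C_K'\exp(-\eta L_k)
\le\exp(-\eta sL_k)
$$
for $i\in R_{k+1}$, if $L_*$ is large. This is (i) for $k+1$, and the claim is
proved.

Enlarging $L_*$, we may assume that the points $\tilde x_k$ lie well inside
a neighbourhood of $\psi_{k-1}(0)$ in which $X$ is contained in the hyperplane
$x_0=0$. Take the last $k$ with $L_k\ge L_*$. Then $L_k<L_*/s$, so by (i)
$|\tilde x_{k,0}|$ is bounded below independently of $L$. Thus trajectories
which start arbitrarily close to $X$ reach a fixed distance from it.
\qed

\section{Two examples}\label{sec_ex}

\subsection{Simple cycles of type A in $\R^4$}

Here $\Sigma_k\cong\Z_2$. Let $-c_k$ and $-t_k$ be the contracting and the
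transverse eigenvalues, $t_k>0$. All trees are chains, and the expanding and
transverse directions at $\xi_k$ have the same admissible vectors. Lemma
\ref{lem_pf} with $s=1$ and (\ref{bell}) give
$\rho e_{k+1}\tau_{k+1}=\min(c_k,\rho e_k+t_k)\tau_k$. Hence
$\prod\min(c_k/\rho,e_k+t_k/\rho)=\prod e_k$, and $\rho>1$ if and only if
$\prod\min(c_k,e_k+t_k)>\prod e_k$. This is the condition of Krupa and Melbourne
\cite{km95}.

\subsection{A homoclinic cycle in $\R^5$ with a branching tree}

Let $\Gamma=(\Z_2)^4\rtimes\Z_5\subset{\rm SO}(5)$ be generated by the cyclic
permutation of $z_1,\dots,z_5$ and by changes of an even number of signs. This
group appears in the classification \cite{op13}. Consider a cycle with $\xi_k$
on the $z_k$-axis and $\kappa_k$ in the plane $(z_k,z_{k+1})$. Let $e$, $-c$,
$-t_1$ and $-t_2$ be the eigenvalues at $\xi_k$ along $z_{k+1}$, $z_{k-1}$,
$z_{k-2}$ and $z_{k-3}$. All positive values of $e,c,t_1,t_2$ occur in the system
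\begin{equation}\label{ex5}
\dot z_k=z_k(1-|z|^2+ez_{k-1}^2-cz_{k+1}^2-t_1z_{k+2}^2-t_2z_{k+3}^2).
\end{equation}

The three coordinates normal to $P_k$ carry the three non-trivial characters of
$\Sigma_k\cong(\Z_2)^2$, and each of these is the product of the other two.
Naming the directions by their rates, we find the admissible sets of children:
$$
e:\ \{t_2\}\hbox{ or }\{c,t_1\};\qquad
t_2:\ \{t_1\}\hbox{ or }\{c,t_2\};\qquad
t_1:\ \{c\}\hbox{ or }\{t_1,t_2\};\qquad c:\ \varnothing.
$$
There are two reduced trees for the expanding direction, a chain of weight
$t_2+t_1+c$ and a branching tree of weight $c+(t_1+c)$. Therefore
$$
\rho={c+t_1+\min(c,t_2)\over e}.
$$

For distinct eigenvalues this cycle is of type Z, and its transition matrix
\cite{op12} gives the stability condition $c+t_1+t_2>e$. In the range
$2c+t_1<e<c+t_1+t_2$ this condition holds, but the cycle is generically unstable
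by Theorem \ref{th_un}. The reason is that the argument of \cite{op12} (see
Lemma 1 there) requires $\Sigma_k$ to contain the reflection in each normal
coordinate. This is true for the larger group $(\Z_2)^5\rtimes\Z_5$, for which
only the chain remains, but not for $\Gamma$. The system (\ref{ex5}) has the
larger symmetry, so in this range its cycle is asymptotically stable. Arbitrarily
small $\Gamma$-equivariant perturbations preserve the cycle and make it unstable.

\section{Cycles with a double eigenvalue: an example with
$\Gamma\subset{\rm O}(4)$}\label{sec_d4}

Let $(u,w,x,y)$ be coordinates in $\R^4$. Let $\Gamma\cong\D_4\times\Z_2$ be
generated by the reflections $\sigma_u$, $\sigma_x$, $\sigma_y$, which change
the sign of one coordinate, and by
$$
\pi:(u,w,x,y)\mapsto(u,-w,y,x).
$$

\begin{theorem}\label{th_d4}
There are $\Gamma$-equivariant vector fields $f^+$ and $f^-$ with robust cycles
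$X^+$ and $X^-$ which satisfy (H1) and have the same equilibria $\xi_k$, the same
groups $\Delta_k$, $\Sigma_k$ and the same matrices $df(\xi_k)$, such that
\begin{itemize}
\item[(a)] $X^-$ is asymptotically stable for all equivariant vector fields near
$f^-$;
\item[(b)] $X^+$ is unstable for all equivariant vector fields near $f^+$.
\end{itemize}
\end{theorem}

\subsection{Construction of the vector fields}

Put $\xi_1=0$, $\xi_2=(1,0,0,0)$ and $\xi_3=(0,1,0,0)$. Near the segment
$I=\{|u|\le1\}$ of the $u$-axis and near $\xi_3$, respectively, we set
\begin{equation}\label{fpm}
f^\pm=\bigl(u(1-u^4),\,(2u^2-1)w,\,-2x,\,-2y\bigr),\qquad
f^\pm=\bigl(-u,\,3(1-w),\,5x,\,-2y\bigr).
\end{equation}
The connections are the following simple arcs:
\begin{itemize}
\item $\kappa_1$ is the interval $0<u<1$ of the $u$-axis, and
$\Sigma_1=\langle\sigma_x,\pi\rangle\cong\D_4$;
\item $\kappa_2$ lies in the quadrant $x=y=0$, $u,w>0$, leaves $\xi_2$ along the
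line $u=1$ and enters $\xi_3$ along the line $w=1$, and
$\Sigma_2=\langle\sigma_x,\sigma_y\rangle$;
\item $\kappa_3^\pm$ lies in the half-plane $u=y=0$, $x>0$, leaves $\xi_3$ along
the line $w=1$ and enters $\xi_1$ along the curve $x=w^2$, $\pm w>0$, and
$\Sigma_3=\langle\sigma_u,\sigma_y\rangle$.
\end{itemize}
The arc $\kappa_3^-$ is allowed to cross $w=0$, because all points of the
half-plane have the same isotropy subgroup. Near their ends the arcs are
trajectories of (\ref{fpm}), and we parametrise them accordingly. Their distinct
symmetric copies are disjoint. Thus (\ref{fpm}) and the velocities of the arcs
define an equivariant field on the group orbits of the two neighbourhoods and
of the arcs. We extend it smoothly to $\R^4$ and average over $\Gamma$. Each
$\xi_{k+1}$ is a sink in $\Fix(\Sigma_k)$, so the cycles are robust.

\subsection{Proof of Theorem \ref{th_d4}}

For any equivariant $f$ the hyperplanes $u=0$, $x=0$ and $y=0$ are invariant,
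and $\dot w=wW+O(x^2+y^2)$ with a smooth $W$. Fix a small $\varepsilon>0$. Take
a thin tube around $I$, small boxes around the equilibria, and $f$ close to
$f^\pm$. In the tube and in the boxes the logarithmic derivatives of $|u|$,
$|x|$ and $|y|$ are within $\varepsilon$ of those given by (\ref{fpm}). The same
is true for $|w|$ in the part of the tube where $|(x,y)|\le|w|$. In particular,
as long as a trajectory is in the tube it cannot leave this cone, and $w$ keeps
its sign. During bounded time intervals $\log|u|$, $\log|x|$ and $\log|y|$
change by bounded amounts.

We write $A\gtrsim B$ for $A\ge(1-O(\varepsilon))B-O(1)$, and $A\approx B$ if
also $B\gtrsim A$. Consider a trajectory which leaves the box at $\xi_3$ after
a long time $T$. Up to symmetry it follows $\kappa_3^\pm$. It arrives near
$\xi_1$ inside the cone, with $\pm w>0$ and with $|w|$ and $|x|$ bounded below.
It then spends a time $T_1$ near $\xi_1$ and a time $T_2\approx T_1$ near
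$\pm\xi_2$. Next it follows a copy of $\kappa_2$, to $\xi_3$ if $w>0$ and to
$\pi\xi_3$ if $w<0$. Let $T'$ be the time it spends there. If one of these times
is infinite, the trajectory tends to an equilibrium.

(a) On leaving $\xi_3$ we have $-\log|u|\gtrsim T$ and $-\log|y|\gtrsim2T$. Hence
$T_1\gtrsim T$. The trajectory goes to $\pi\xi_3$, where the expanding
coordinate is $y$. Therefore
$$
5T'\gtrsim2T+2T_1+2T_2\gtrsim6T,
$$
and $T'\ge1.1\,T$ for large $T$. All passage times are large and tend to infinity.
Asymptotic stability follows as in the last paragraph of the proof of Theorem
\ref{th_st}.

(b) Take a trajectory in the hyperplane $y=0$ which enters the box at $\xi_3$
close to $\kappa_2$, with $x>0$ small. Then $|u|$ is bounded below at the
entrance, so $T_1\approx T$. The trajectory returns to $\xi_3$, where the
expanding coordinate is $x$. Therefore
$$
5T'\approx2T_1+2T_2\approx4T,
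$$
and $T/2\le T'\le0.9\,T$ for $T\ge T_*$, with $T_*$ large. However close to $X^+$
the trajectory starts, one of its passage times lies in $[T_*,2T_*]$. At the
beginning of this passage $|x|$ is bounded below, whereas the nearby part of the
cycle lies in $x=0$. So the cycle is unstable.
\qed

\section{Conclusion}

For a finite symmetry group and abelian isotropy, generic asymptotic stability
of a robust heteroclinic cycle is decided by the real parts of the eigenvalues
and by the characters of the isotropy subgroups, through the number $\rho$ or
the linear inequalities (\ref{lp}). No division of cycles into types is needed.
The example in $\R^5$ shows that the dimensions of the isotypic components do
not carry enough information: the multiplicative relations between the
characters matter too. With non-abelian isotropy, stability can also depend on
the side from which a connection approaches an equilibrium.

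The cycles of Section \ref{sec_d4} are not pseudo-simple in the sense of
\cite{pc17}, but they share with those cycles a double eigenvalue caused by
a dihedral group. An eigenvalue criterion does exist for some cycles with
non-abelian isotropy, namely those of type A \cite{km95}, and it would be
interesting to describe all such cases. We have not considered continuous
symmetry groups or connections of higher dimension. Nor have we treated
fragmentary asymptotic stability \cite{op12} in the presence of positive
transverse eigenvalues. In that case some vertices of the trees have negative
weight, and the reduction to finitely many trees fails.

\end{document}
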